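\documentclass[reqno,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[teo]{Example}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\p}{\mathbf p}
\newcommand{\one}{\mathbf 1}
\newcommand{\ft}{\mathfrak t}
\newcommand{\F}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\dd}{i\partial\overline\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title{Sharp balancing conditions in the Kummer construction for Kcsc metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when a compact constant scalar curvature K\"ahler orbifold can be desingularized, with constant scalar curvature, without changing the complex structure or the K\"ahler class away from the singular set. For isolated singularities with Ricci-flat ALE resolutions we replace the tuning equation of Arezzo, Lena and Mazzieri by an inequality. The resulting balancing condition is necessary, and it is sufficient outside a borderline case. For K\"ahler-Einstein orbifolds with such singularities, no balancing or rank condition remains. We also give a necessary and sufficient condition for K\"ahler-Einstein Fano orbifolds which are surfaces or have abelian local groups, with singularities that need not be isolated.
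\end{abstract}

\maketitle

{\it Math. Subject Classification:} 53C55, 32Q20, 58E11.

\section{Introduction}

The Kummer construction produces K\"ahler metrics of constant scalar curvature (Kcsc metrics) by replacing singular points of a Kcsc orbifold with Ricci-flat ALE spaces. In the presence of holomorphic vector fields, the known theorems impose a balancing condition and a rank condition on these points. We investigate how much of these conditions is really needed.

Let $(M,\omega)$ be a compact connected Kcsc orbifold of complex dimension $m\geq2$ and scalar curvature $s$, whose singular set has codimension at least two. Fix a maximal torus $T$ of Hamiltonian isometries, and let $\mu\colon M\to\ft^*$ be its moment map with zero mean. Let $\p$ be a nonempty union of connected components of the singular set. Unless otherwise stated, a \emph{resolution of $\p$} is a $T$-equivariant proper modification $\pi\colon Y\to M$ which is \emph{biholomorphic over $M\setminus\p$}, with $Y$ smooth along $\pi^{-1}(\p)$. We call it a \emph{Kcsc resolution} if the class
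\[
\Omega_D=\pi^*[\omega]-2\pi[D]
\]
contains a Kcsc metric for a sequence of real exceptional divisors $D\to0$. Thus, as in the Kummer construction, nothing is changed away from $\p$. In particular one may not create balance by blowing up auxiliary smooth points as in \cite{AP2}.

Suppose that $\p=\{p_1,\dots,p_N\}$ consists of isolated singular points with groups $\Gamma_j\subset SU(m)$, and that each $\CC^m/\Gamma_j$ has a Ricci-flat ALE K\"ahler resolution $X_j$. Let $\tilde M$ be obtained by inserting $X_j$ at $p_j$. Arezzo, Lena and Mazzieri \cite[Theorem 1.1]{ALM1} proved that $\tilde M$ is a Kcsc resolution under three hypotheses:
\begin{itemize}
\item balancing: $\sum_j\big(b_j\Delta\mu(p_j)+c_j\mu(p_j)\big)=0$ with all $b_j>0$;
\item rank: the summands span $\ft^*$;
\item tuning: $c_j=sb_j$.
\end{itemize}
(They impose the first two on all Hamiltonian Killing fields, which is at least as strong.) Our main result replaces the tuning equation by an inequality, removes the rank condition in a range of cases, and gives a converse.

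\begin{teo}\label{main}
Let $M$, $\p=\{p_1,\dots,p_N\}$ and $\tilde M$ be as above, and consider the system
\begin{equation}\label{bal}
\sum_{j=1}^N\big(b_j\Delta\mu(p_j)+c_j\mu(p_j)\big)=0,\qquad b_j\geq0,\qquad c_j\leq s\,b_j .
\end{equation}
\begin{enumerate}
\item[(i)] If $\p$ has a Kcsc resolution, then \eqref{bal} has a nonzero solution. If $\tilde M$ itself is a Kcsc resolution, there is a nonzero solution with $c=sb$, and with all $b_j>0$ when $s=0$.
\item[(ii)] Suppose that a solution of \eqref{bal} satisfies one of the following:
\begin{enumerate}
\item[(a)] the vectors $(\Delta\mu+s\mu)(p_j)$ with $b_j>0$ and the vectors $\mu(p_j)$ with $c_j<sb_j$ together span $\ft^*$;
\item[(b)] $s\geq0$, $mc_j\leq sb_j$ for all $j$, and for some $j$ both $b_j>0$ and $c_j<sb_j$;
\item[(c)] $s=0$, $c=0$, and all $b_j>0$.
\end{enumerate}
Then a Kcsc resolution of $\p$ is obtained from $\tilde M$ by blowing up finitely many points above those $p_j$ for which $c_j<sb_j$. It carries Kcsc metrics $\omega_\tau$, for all small $\tau>0$, which converge smoothly to $\omega$ on compact subsets of $M\setminus\p$ as $\tau\to0$.
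\end{enumerate}
\end{teo}

When $c=sb$ no point is blown up. So (a) contains the existence theorem of \cite{ALM1}, and (c) with (i) gives an exact criterion for $\tilde M$ in the scalar flat case.

If $\omega$ is Einstein with $s>0$, then $\Delta\mu=-\frac sm\mu$, and $b_j=1$, $c_j=s/m$ is a solution satisfying (b). If $\omega$ is Einstein with $s\leq0$, then $\ft=0$ and (a) holds. Hence:

\begin{cor}\label{corKE}
In the setting of Theorem \ref{main}, if $\omega$ is K\"ahler-Einstein then $\p$ has a Kcsc resolution, whatever the number and position of its points.
\end{cor}

In the Einstein case we can also do without Ricci-flat models and without isolated singularities. Recall that $M$ is \emph{terminal} if every exceptional divisor over it has positive discrepancy. A singular surface is never terminal.

\begin{teo}\label{mainKE}
Let $(M,\omega)$ be a singular K\"ahler-Einstein orbifold with $s>0$. Assume that $m=2$ or that all local groups are abelian. Then $\operatorname{Sing}M$ has a Kcsc resolution if and only if
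\[
M\ \text{is not terminal}\qquad\text{or}\qquad 0\in\conv\mu(\operatorname{Sing}M).
\]
\end{teo}

Theorem \ref{main} can be read on the polytope
\[
\mathcal P=\conv\{(\Delta\mu+s\mu)(p_j),\,-\mu(p_j):1\le j\le N\}.
\]
A Kcsc resolution exists if $0$ is interior to $\mathcal P$, and none exists if $0\notin\mathcal P$. The latter case occurs, even for surfaces with only $A_2$ points, and there non-equivariant resolutions do not help (Example \ref{ex3}). When $0\in\partial\mathcal P$ both outcomes occur (Examples \ref{ex1} and \ref{ex2}). We do not classify this borderline case completely for non-Einstein metrics. Nor do we know whether Theorem \ref{mainKE} holds for all local groups when $m\geq3$.

Like Sz\'ekelyhidi \cite{Sz}, we first construct extremal metrics and then make the Futaki invariant vanish. Extremal metrics on resolutions were obtained in \cite{ALM2,AR}, and in much greater generality by Boucksom, Jonsson and Trusiani \cite{BJT}, whose theorem we use for Theorem \ref{mainKE}.

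The closest earlier work is that of Arezzo, Della Vedova and Mazzieri \cite{ADM}. They expand the Futaki invariant for fixed ALE models and derive existence and nonexistence results, also combining models of zero and nonzero mass at distinct points and at different scales. Proposition \ref{fut} is an exact version of their computation. Related results include the K-stability of crepant resolutions of uniformly K-stable Fano varieties \cite{DD}, where there are no vector fields, and the Kcsc birational models of \cite{SD2}, which modify the smooth locus.

The new point here is that a singular point can balance \emph{itself}. A Ricci-flat model contributes a positive multiple of $(\Delta\mu+s\mu)(p_j)$ to the Futaki invariant, while blowing up a point on it contributes a positive multiple of $-\mu(p_j)$. For Einstein metrics these can be made to cancel. The next order term can then be moved in all the remaining directions by distributing the blow-ups among the fixed points. A convexity estimate (Lemma \ref{bary}) shows that it can be moved to zero.

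\smallskip
\noindent{\bf Structure of the paper:} Section 2 fixes notation and computes the Futaki invariant. Sections 3 and 4 construct extremal metrics with several independent scales. Theorem \ref{main} is proved in Section 5 and Theorem \ref{mainKE} in Section 6. Section 7 contains the examples.

\section{Notations and preliminaries}

\subsection{Local models}\label{models}
Near a $T$-fixed point we use orbifold coordinates in which $T$ acts linearly and $\omega=\dd(|z|^2/2+O(|z|^3))$, with an invariant potential. By a \emph{model} we mean an equivariant resolution $X$ of $\CC^m/\Gamma$ (with $\Gamma$ acting freely off the origin, possibly trivial), together with an invariant scalar flat K\"ahler form which at infinity satisfies
\[
\eta=\dd\big(|x|^2/2+\psi\big),\qquad \nabla^k\psi=O(|x|^{4-2m-k})\quad(k\geq1).
\]
Its class is $-2\pi[D]$ for a real exceptional divisor $D$. The Burns--Simanca metric on the blow-up of $\CC^m$ is a model \cite{AP1}.

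So are the Ricci-flat spaces $X_j$ of Theorem \ref{main}. Indeed, they have the Euclidean volume form \cite[Section 2]{ALM1}, so they are crepant. Contraction with $dz_1\wedge\dots\wedge dz_m$ turns vector fields into $(m-1)$-forms, and these extend to any resolution \cite{Ste}. Hence $T$ lifts to $X_j$. By \cite[Theorem 8.2.3]{J}, every ALE K\"ahler class on $X_j$ contains a unique Ricci-flat ALE metric, and it has the stated decay. By uniqueness it is $T$-invariant.

\subsection{The Futaki invariant}
Hamiltonians satisfy $dH_\xi=-\iota_\xi\omega$. The K\"ahler and Ricci forms define equivariant classes $\hat\omega=[\omega+\mu]$ and $\hat\rho=[\rho-\frac12\Delta\mu]$, which we pull back to $Y$ without change of notation. For a prime exceptional divisor $E$, let $\hat E$ be $2\pi$ times its equivariant Poincar\'e dual. Write
\[
D=\sum d_EE,\qquad K=K_Y-\pi^*K_M=\sum k_EE,\qquad \hat\Omega=\hat\omega-\hat D,\qquad \hat c=\hat\rho-\hat K .
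\]
Put $\sigma=s/2$, and for all small $D$ define $\sigma_D=m\int\hat c\,\hat\Omega^{m-1}/\int\hat\Omega^m$ and
\[
\mathcal A(D)=\int_Y\frac{\hat c\,\hat\Omega^m}{m!},\qquad
\mathcal B(D)=\int_Y\frac{\hat\Omega^{m+1}}{(m+1)!},\qquad
\F(D)=\mathcal A(D)-\sigma_D\mathcal B(D)\in\ft^* .
\]

Suppose that $\Omega_D$ is K\"ahler. Then $D\geq0$ by the negativity lemma. Represent $\hat\Omega$ by an invariant K\"ahler form with Hamiltonian $H$ and scalar curvature $S$. Then $\F(D)=\frac12\int(S-\bar S)H\,d\mathrm{vol}$ is the Futaki invariant. At a fixed point $q$ we have
\[
H(q)=\mu(\pi(q))+y_q(D),\qquad y_q(D):=-\hat D|_q,
\]
and $y_q$ is linear in $D$. The gradient flows of the $H_\xi$ preserve every compact invariant analytic set $W$, so
\begin{equation}\label{hull}
H(W)\subset\conv H(W^T).
\end{equation}
The same holds for $\mu$ on $M$.

Now let $\p=\{p_1,\dots,p_N\}$ be finite, and set
\[
\mu_j=\mu(p_j),\qquad \lambda_j=\tfrac12\Delta\mu(p_j),\qquad a_j=\lambda_j+\sigma\mu_j .
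\]
Thus $\lambda_j(\xi)$ is the sum of the weights of $\xi$ at $p_j$. Define
\[
V_E=2\pi\int_E\frac{(-\hat D)^{m-1}}{(m-1)!}\in\RR,\qquad U_E=2\pi\int_E\frac{(-\hat D)^{m}}{m!}\in\ft^*,
\]
and, summing over the divisors above $p_j$,
\[
v_j=\frac1m\sum d_EV_E,\quad w_j=\frac1{m+1}\sum d_EU_E,\quad e_j=\sum k_EV_E,\quad n_j=\sum k_EU_E .
\]

\begin{prop}\label{fut}
We have $\sigma_D=(\sigma\operatorname{Vol}M-\sum e_j)/(\operatorname{Vol}M-\sum v_j)$ and
\begin{equation}\label{eqfut}
\F(D)=\sum_j\big(v_j(\lambda_j+\sigma_D\mu_j)-e_j\mu_j-n_j+\sigma_Dw_j\big).
\end{equation}
If $\Omega_D$ is K\"ahler, then $V_E>0$, $v_j>0$ and $|U_E|\leq C|D|V_E$, with $C$ depending only on $Y$.
\end{prop}

\begin{proof}
Above $p_j$, the classes $\hat\omega$ and $\hat\rho$ restrict to the constants $\mu_j$ and $-\lambda_j$. Moreover $\int\hat\omega^{m+1}=\int\hat\rho\,\hat\omega^m=0$, because $\mu$ has zero mean and $s$ is constant. Expanding in powers of $\hat D$ gives
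\[
\mathcal B(D)=-\sum(v_j\mu_j+w_j),\qquad \int\frac{\hat\rho\,\hat\Omega^m}{m!}=\sum v_j\lambda_j,\qquad \int\frac{\hat K\hat\Omega^m}{m!}=\sum(e_j\mu_j+n_j),
\]
and likewise the formula for $\sigma_D$.

If $\Omega_D$ is K\"ahler, then $V_E/2\pi$ is the volume of $E$, and $U_E/V_E$ is the mean of $H-\mu_j$ on $E$. This mean is $O(|D|)$ by \eqref{hull}. Finally $D$ is effective and nonzero above each $p_j$, so $v_j>0$.
\end{proof}

\subsection{Stable zeros}
A continuous map $f$ with values in $\RR^k$ has a \emph{stable zero} if its domain contains a compact set on which every continuous map uniformly close to $f$ has a zero. This property passes to uniformly close maps and to compositions with linear surjections. By degree theory it holds for:
\begin{itemize}
\item a surjective affine map on an open set where it has a zero;
\item an injective map on an open subset of $\RR^k$ where it has a zero;
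\item a map on a box in $\RR^k$ whose $i$-th component has opposite strict signs on the $i$-th pair of faces, for every $i$ (Poincar\'e--Miranda).
\end{itemize}

\section{Linear analysis}

The analysis follows the scheme of \cite{AP1,Sz}. In order to treat several scales at once, we estimate the form $\dd f$ rather than its potential, with a weight close to zero.

\subsection{Approximate solutions}
Fix models $(X_j,\eta_j)$ at $T$-fixed points $p_j$, with $[\eta_j]=-2\pi[D_j]$, and write $\p=\{p_j\}$. Fix finite, possibly empty, sets $Q_j$ of fixed points in their exceptional sets. Let $Y$ be obtained by inserting the $X_j$ and blowing up the points $q\in Q_j$, and let
\begin{equation}\label{class}
D=\sum_jt_jD_j+\sum_qu_qE_q .
\end{equation}
Fix $L\geq1$ and assume that
\begin{equation}\label{scales}
\varepsilon^L\leq t_j\leq\varepsilon,\qquad \varepsilon^L\leq u_q/t_j\leq\varepsilon\quad(q\in Q_j).
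\end{equation}

A model multiplied by a small number $a$ has potential $|z|^2/2+O(\sqrt a\,|z|)$ in the coordinate $z=\sqrt a\,x$. We glue it to a potential $|z|^2/2+O(|z|^3)$ by a radial cutoff on an annulus $|z|\sim a^{1/4}$. On this annulus the result is $O(a^{1/4})$-close to the flat metric in every scaled $C^k$ norm.

Do this first at each $q\in(X_j,\eta_j)$, with the Burns--Simanca metric and $a=u_q/t_j$. Then do it at each $p_j$, with $a=t_j$. We obtain an invariant K\"ahler form $\omega_\varepsilon\in\Omega_D$.

Let $\vartheta\leq1$ be the local length scale of $\omega_\varepsilon$. It is comparable to $1$ away from $\p$, to $\sqrt{t_j}$ on compact parts of $X_j\setminus Q_j$, to $\sqrt{u_q}$ near $E_q$, and to the distance from the centre on each neck. On balls of radius $c\vartheta$, the rescaled metric has uniformly bounded geometry in orbifold charts. Let $\|\cdot\|_{k,\delta}$ be the weighted $C^{k,1/2}$ norm which controls $\vartheta^{i-\delta}|\nabla^i\cdot|$ for $i\leq k$.

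Put $\gamma=1/(8L)$. The scalar curvature of $\omega_\varepsilon$ is $s$ outside a region where $\vartheta\leq C\varepsilon^{1/4}$, and is $O(\varepsilon^{1/4}\vartheta^{-2})$ inside it. Hence
\begin{equation}\label{error}
\|S(\omega_\varepsilon)-s\|_{0,-2-\gamma}\leq C\varepsilon^{1/4},\qquad \vartheta^{-\gamma}\leq C\varepsilon^{-1/8}.
\end{equation}

\subsection{The linearized operator}
In the direction of a closed real $(1,1)$-form $\alpha$, the scalar curvature has derivative $-\mathbb L\alpha$, where
\[
\mathbb L\alpha=\Delta\tr\alpha+2\langle\rho,\alpha\rangle .
\]
For a Kcsc metric, $\mathbb L(\dd f)$ is a positive multiple of $\mathcal D^*\mathcal Df$, with $\mathcal D=\overline\partial\nabla^{1,0}$. Since $(d+d^*)\alpha$ is a multiple of $d^c\tr\alpha$, Schauder estimates give, uniformly in $\varepsilon$,
\begin{equation}\label{schauder}
\|\alpha\|_{2,-\gamma}\leq C\big(\|\mathbb L\alpha\|_{0,-2-\gamma}+\sup\vartheta^\gamma|\alpha|\big).
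\end{equation}

We will also remove singularities. Suppose that $\alpha=O(|z|^{-\gamma})$ is closed on a punctured ball, and that $\mathbb L\alpha$ extends smoothly. Cutting off at radius $r$ changes the weak form of these two equations by $O(r^{2m-2-\gamma})$. So both hold across the puncture, and $\alpha$ is smooth by elliptic regularity.

\begin{lemma}\label{liouville}
Let $\alpha$ be an exact real $(1,1)$-form with $\mathbb L\alpha=0$. Suppose that $\alpha$ is defined either on $(\CC^m\setminus0)/\Gamma$, with $|\alpha|\leq C|x|^{-\gamma}$, or on a model, with the same bound at infinity. Then $\alpha=0$.
\end{lemma}

\begin{proof}
In the flat case $\alpha$ extends to $\CC^m$. Its trace is harmonic and decays, so it vanishes. Then $\alpha$ has harmonic decaying coefficients and vanishes too.

On a model we have $H^1(X,\cO)=0$, so $\alpha=\dd f$. Let $\Delta_0$ be the Euclidean Laplacian on the end. Since $\Delta_0f=O(|x|^{-\gamma})$, we can write $f=O(|x|^{2-\gamma})+h$, with $h$ harmonic and $\Gamma$-invariant on $\CC^m$. The coefficients of $\dd h$ are harmonic and decay. Hence $h$ is pluriharmonic, and we may subtract it from $f$.

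The equation now gives $\Delta_0^2f=O(|x|^{-2m-\gamma})$. After subtracting an invariant affine function, we get
\[
f=aG+O(|x|^{4-2m-\gamma}),
\]
where $G=|x|^{4-2m}$, or $G=\log|x|$ if $m=2$. Since $\mathcal D^*\mathcal Df$ is a divergence, the flux through large spheres vanishes, and so $a=0$. The boundary terms in $\int f\,\mathcal D^*\mathcal Df$ are then $O(|x|^{4-2m-2\gamma})$, which gives $\mathcal Df=0$. The holomorphic field $\nabla^{1,0}f$ decays, so it vanishes by the theorems of Hartogs and Liouville.
\end{proof}

Choose an invariant cutoff $\chi\geq0$, supported away from $\p$, such that $\int\chi|\dd\mu_\xi|^2>0$ for all nonzero $\xi\in\ft$. Let $\mathcal X$ be the space of forms $\alpha=\dd f$, with $f\in C^{4,1/2}(Y)$ invariant, such that $\int\chi\langle\alpha,\dd\mu_\xi\rangle=0$ for all $\xi$. Let $H_\xi$ be the Hamiltonian for $\omega_\varepsilon$ which equals $\mu_\xi$ away from the gluing regions. It is bounded in $C^1$ by $C|\xi|$.

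\begin{prop}\label{linear}
For small $\varepsilon$, the map $(\alpha,\xi,c)\mapsto\mathbb L\alpha+H_\xi+c$ is an isomorphism from $\mathcal X\oplus\ft\oplus\RR$ onto $C^{0,1/2}(Y)^T$. Uniformly under \eqref{scales},
\[
\|\alpha\|_{2,-\gamma}+|\xi|+|c|\leq C\|\mathbb L\alpha+H_\xi+c\|_{0,-2-\gamma}.
\]
\end{prop}

\begin{proof}
The map has index zero, so it suffices to prove the estimate. Suppose that, along a sequence with $\varepsilon\to0$, the left side equals $1$ and the norm on the right tends to $0$.

Pass to a limit on $M\setminus\p$. The limit form is exact and extends smoothly to $M$, so it is $\dd f$ with $f$ invariant. It satisfies $\mathbb L(\dd f)+\mu_\xi+c=0$. As $\mu_\xi+c\in\ker\mathcal D$, we get $\xi=0$, $c=0$ and $\mathcal Df=0$. Since $T$ is maximal, $f$ is a component of $\mu$ up to a constant. The constraint defining $\mathcal X$ then gives $\dd f=0$.

Thus $\xi$, $c$ and $\|\mathbb L\alpha\|_{0,-2-\gamma}$ tend to zero along the sequence. By \eqref{schauder}, $\vartheta^\gamma|\alpha|$ is bounded below at some points, and at these points $\vartheta\to0$. Rescale there. A subsequence converges to a nonzero exact solution of $\mathbb L\alpha=0$ on a flat punctured cone, on some $X_j\setminus Q_j$, or on the Burns--Simanca space. At each puncture and at infinity, the solution is bounded by a multiple of the distance to the power $-\gamma$. After removing the singularities at $Q_j$, this contradicts Lemma \ref{liouville}.
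\end{proof}

\section{Nonlinear analysis}

\begin{prop}\label{glue}
For fixed $L$ and small $\varepsilon$, every class $\Omega_D$ given by \eqref{class} and \eqref{scales} contains an invariant extremal metric. This metric is Kcsc if $\F(D)=0$. As $\varepsilon\to0$, these metrics converge smoothly to $\omega$ on compact subsets of $M\setminus\p$.
\end{prop}

\begin{proof}
A Hamiltonian of $\xi$ for $\omega_\varepsilon+\alpha$ is $H_\xi+h_\xi(\alpha)$, where $dh_\xi(\alpha)=-\iota_\xi\alpha$ and $h_\xi(\alpha)$ vanishes at a fixed base point. The vector field $\xi$ has length at most $C\vartheta|\xi|$, and the diameters are bounded. Hence $\|h_\xi(\alpha)\|_{0,-2-\gamma}\leq C|\xi|\,\|\alpha\|_{2,-\gamma}$.

Write $S(\omega_\varepsilon+\alpha)=S(\omega_\varepsilon)-\mathbb L\alpha+\mathcal N(\alpha)$. By scaling and \eqref{error},
\[
\|\mathcal N(\alpha)-\mathcal N(\alpha')\|_{0,-2-\gamma}\leq C\varepsilon^{-1/8}\big(\|\alpha\|_{2,-\gamma}+\|\alpha'\|_{2,-\gamma}\big)\|\alpha-\alpha'\|_{2,-\gamma}
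\]
for forms of norm $O(\varepsilon^{1/4})$. The equation $S(\omega_\varepsilon+\alpha)=s+c+H_\xi+h_\xi(\alpha)$ reads
\[
\mathbb L\alpha+H_\xi+c=S(\omega_\varepsilon)-s+\mathcal N(\alpha)-h_\xi(\alpha).
\]
By Proposition \ref{linear} and \eqref{error}, the contraction principle solves it in a ball of radius $C\varepsilon^{1/4}$.

Since $|\alpha|\leq C\varepsilon^{1/8}$, the solution is an extremal K\"ahler metric. Its smoothness and the convergence follow from elliptic regularity. Finally, $\F(D)(\xi)=\frac12\int(S-\bar S)^2$ for its extremal field $\xi$.
\end{proof}

\section{Tuning of the parameters}

\subsection{A barycentre estimate}
The following lemma takes the place of the rank condition. Its proof uses the familiar passage to initial ideals, as in \cite{Mu}. The quantities $v$, $w$, $y_q$ and $\lambda$ are those of Section 2, for a single singular point.

\begin{lemma}\label{bary}
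Let $\pi\colon X\to\CC^m/\Gamma$ be an equivariant resolution of an isolated singularity. Let $D$ be a positive multiple of a rational exceptional divisor, with $-D$ relatively ample. Let $\xi\neq0$ satisfy $\lambda(\xi)=0$, and let $h$ be the maximum of $y_q(D)(\xi)$ over the fixed points $q$ of the exceptional set. Then
\[
h>0\qquad\text{and}\qquad \frac{w(\xi)}{v}<\frac{m-1}{m}\,h .
\]
\end{lemma}

\begin{proof}
Choose coordinates in which $\xi$ has weights $\xi_1,\dots,\xi_m$, with $\xi_1>0>\xi_m$. Put $\mathcal S=\CC[z]$ and $R=\mathcal S^\Gamma$. The statement is homogeneous in $D$. So we may assume that $\cO(-D)$ is generated by an ideal $I\subset R$, that $\pi_*\cO(-lD)=I^l$, and that the higher direct images vanish for all $l\geq0$.

Then $I^l/I^{l+1}=H^0(D,\cO_D(-lD))$. By equivariant Riemann--Roch, the dimension and the total $\xi$-weight of this space have leading terms $(2\pi)^{-m}mv\,l^{m-1}$ and $(2\pi)^{-m}(m+1)w(\xi)\,l^m$.

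The $R$-module $\mathcal S$ contains a free submodule of full rank $|\Gamma|$ with a basis of weight vectors. The induced map $(R/I^k)^{|\Gamma|}\to\mathcal S/I^k\mathcal S$ has cokernel of dimension $O(k^{m-1})$. So does its kernel, because the two modules have the same multiplicity. All weights involved are $O(k)$. With $\kappa=|\Gamma|(2\pi)^{-m}$, it follows that $\mathcal S/I^k\mathcal S$ has
\begin{equation}\label{RR}
\text{dimension }\ \kappa vk^m+O(k^{m-1})\qquad\text{and total weight }\ \kappa w(\xi)k^{m+1}+O(k^m).
\end{equation}

Next we bound the individual weights. Suppose that a weight vector of $I/I^2$ does not vanish identically on the exceptional set. At a maximum point of its norm there, its weight equals the Hamiltonian of $\cO(-D)$. So its weight is at most $h$, by \eqref{hull}. Therefore the degree one generators of $\bigoplus I^l/I^{l+1}$ of weight greater than $h$ are nilpotent. The module $\bigoplus I^l\mathcal S/I^{l+1}\mathcal S$ is finite over this ring, so its weights in degree $l$ are at most $lh+O(1)$.

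Let $\Sigma_k\subset\ZZ_{\ge0}^m$ be the set of exponents of the monomials outside an initial ideal of $I^k\mathcal S$. These monomials form a weight basis of $\mathcal S/I^k\mathcal S$. Put $C_k=\frac1k(\Sigma_k+[0,1)^m)$. This set is stable under decreasing any coordinate within the orthant. It contains the simplex $\{y\geq0:\sum y_i<1\}$, because $I$ vanishes at the origin. On $C_k$ we have $\langle\xi,y\rangle\leq\max(h,0)+O(1/k)$. Since $\xi_1>0$, this forces $h>0$.

Each slice of $C_k$ at fixed $y_m$ is star-shaped about the origin of $\RR^{m-1}$. In polar coordinates one sees that the mean of a linear function on such a set is at most $\frac{m-1}m$ times its supremum. Apply this to $\langle\xi,y\rangle-\xi_my_m$ and integrate in $y_m$:
\[
\int_{C_k}\langle\xi,y\rangle\,dy\leq\frac{m-1}m\,h\,|C_k|+\frac{\xi_m}{m}\int_{C_k}y_m\,dy+O(1/k).
\]
The last integral is at least $1/(m+1)!$. Let $k\to\infty$ and use \eqref{RR}.
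\end{proof}

\subsection{Proof of Theorem \ref{main}}
With $r_j=(sb_j-c_j)/2$, the system \eqref{bal} becomes
\begin{equation}\label{bal2}
\sum_j(b_ja_j-r_j\mu_j)=0,\qquad b_j\ge0,\quad r_j\geq0 .
\end{equation}

\noindent{\bf Necessity.}
Suppose that \eqref{bal2} has only the zero solution. Then there is $\xi$ with $a_j(\xi)>0$ and $\mu_j(\xi)<0$ for all $j$. On any resolution we have $k_E\geq0$, since $\Gamma_j\subset SU(m)$. If $\Omega_D$ is K\"ahler and $D$ is small, Proposition \ref{fut} gives
\[
\F(D)(\xi)=\sum_j\Big(v_j\big(a_j(\xi)+O(|D|)\big)+e_j\big(-\mu_j(\xi)+O(|D|)\big)\Big)>0 .
\]
So $\Omega_D$ contains no Kcsc metric.

On $\tilde M$ we have $e_j=0$, so the inequalities $a_j(\xi)>0$ alone give the same conclusion. If moreover $s=0$, then $\sigma_D=0$ and
\begin{equation}\label{flat}
\F(D)=\sum_jv_j\lambda_j
\end{equation}
exactly, with all $v_j>0$. This proves (i).

\smallskip
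\noindent{\bf Sufficiency.}
Normalize the Ricci-flat models so that $v_j(D_j)=1$, and put $\beta_j=w_j(D_j)$. In case (b), take each $D_j$ proportional to a rational divisor, which is possible by Subsection \ref{models}. If $r_j=0$, let $Q_j=\emptyset$. Otherwise, let $Q_j$ contain one point from each component of the fixed locus of the exceptional set of $X_j$. Write $y_q=y_q(D_j)$.

For the divisor \eqref{class}, use the parameters $x_j=t_j^m$ and $z_q=(m-1)V_{E_q}$. The latter is a fixed positive multiple of $u_q^{m-1}$. Since $K=(m-1)\sum E_q$, we have $e_j=\sum_{Q_j}z_q$. Up to errors $O(\max u_q^m)$, we also have
\[
v_j=x_j,\qquad w_j=t_jx_j\beta_j,\qquad n_j=t_j\sum_{Q_j}z_qy_q .
\]
If all $x_j$ and $z_q$ are $O(\tau)$, then $\sigma_D=\sigma+O(\tau)$, and \eqref{eqfut} becomes
\begin{equation}\label{exp}
\F=\sum_j(x_ja_j-e_j\mu_j)+\sum_jx_j^{1/m}\Big(\sigma x_j\beta_j-\sum_{Q_j}z_qy_q\Big)+O\big(\tau^{\frac m{m-1}}\big).
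\end{equation}

Fix $\kappa$ with $\frac{m+1}m<\kappa<\frac m{m-1}$, and set $x_j=\tau^\kappa$ whenever $b_j=0$. All other $x_j$, and all $z_q$, will be comparable to $\tau$. Then each $t_j$ and each $u_q/t_j$ is comparable to a positive power of $\tau$. Hence Proposition \ref{glue} applies, and it remains to solve $\F=0$.

\emph{Case (c).} Take $x_j=\tau b_j$ and use \eqref{flat}.

\emph{Case (a).} Take $z_q=e_j/|Q_j|$. The variables are $x_j/\tau$ for $b_j>0$ and $e_j/\tau$ for $r_j>0$. By \eqref{exp}, $\tau^{-1}\F$ converges locally uniformly to a linear map. This map is surjective by (a), and it vanishes at $(b,r)$. So $\F$ has a zero for all small $\tau$.

\emph{Case (b).} The hypothesis says that $r_j\geq\frac{m-1}m\sigma b_j\geq0$, and that $J=\{j:b_j>0,\ r_j>0\}$ is not empty. For $j\in J$ set
\[
x_j=\tau(b_j+\tau^{1/m}A_j),\qquad z_q=\tau(r_j+\tau^{1/m}B_j)\,\theta_q,
\]
where $A_j,B_j\in\RR$ and $(\theta_q)_{q\in Q_j}$ is a probability vector with positive entries. For $j\notin J$ set $z_q=\tau r_j/|Q_j|$, and set $x_j=\tau b_j$ if $b_j>0$. The last case can occur only when $\sigma=0$.

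By \eqref{bal2} and \eqref{exp}, $\tau^{-1-1/m}\F$ converges locally uniformly to the affine map
\[
\Lambda(A,B,\theta)=\sum_{j\in J}\Big(A_ja_j-B_j\mu_j+b_j^{1/m}r_j\Big(\frac{\sigma b_j}{r_j}\beta_j-\sum_{Q_j}\theta_qy_q\Big)\Big).
\]
Since $0\leq\sigma b_j/r_j\leq\frac m{m-1}$, Lemma \ref{bary} gives
\[
\frac{\sigma b_j}{r_j}\beta_j(\xi)<\max_{Q_j}y_q(\xi)\qquad\text{for all nonzero }\xi\in\ker\lambda_j .
\]
In other words, in $\ft^*/\RR\lambda_j$ the point $\frac{\sigma b_j}{r_j}\beta_j$ is interior to the convex hull of the $y_q$. Moreover $\lambda_j=a_j-\sigma\mu_j$ lies in the span of $a_j$ and $\mu_j$. Hence each summand of $\Lambda$ is a surjective affine map, and it has a zero with all $\theta_q>0$. Thus $\Lambda$ has a stable zero, and $\F$ has a zero for all small $\tau$. \qed

\subsection{Non-equivariant resolutions}
Stoppa's degeneration argument \cite{Sto} shows that the obstruction is not caused by the equivariance assumption.

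\begin{prop}\label{noneq}
In Theorem \ref{main}, suppose that $\p=\operatorname{Sing}M$ and that \eqref{bal} has only the zero solution. Let $Y\to M$ be a projective resolution of $\p$, not necessarily equivariant. Let $D_1,\dots,D_l$ be nonzero exceptional divisors with $\cO(-D_i)$ relatively generated. Then, for $D=\sum x_iD_i$ with $x\geq0$ small, $\Omega_D$ contains no Kcsc metric.
\end{prop}

Such cones cover all rays of relatively ample classes. For $m=2$, a single one is the whole relative nef cone \cite{Lip}.

\begin{proof}
Choose $\xi$ as in the proof of necessity, generating a circle. Let $\mathcal M\to\PP^1$ be the associated product test configuration, with the sign chosen so that its intersection numbers are a fixed positive multiple of the equivariant integrals evaluated at $\xi$.

Let $I_i=\pi_*\cO(-D_i)$, and let $\mathcal I_i$ be the ideal of the closure of the subscheme $V(I_i)\times(\PP^1\setminus0)$. Extend $Y\times(\PP^1\setminus0)$ to a $\CC^*$-equivariant resolution $\mathcal Y\to\mathcal M$, trivial away from the sections $\{p_j\}\times\PP^1$, on which $\mathcal I_i$ becomes $\cO(-\mathcal D_i)$. For small $x$, the divisor $\mathcal D=\sum x_i\mathcal D_i$ defines a relatively nef test configuration for $(Y,\Omega_D)$.

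The computation of Proposition \ref{fut} shows that its Donaldson--Futaki invariant is a negative multiple of
\[
\sum_j\big(v_j(\lambda_j+\sigma_D\mu_j)-e_j\mu_j\big)(\xi)-n(x)+O(|x|^{m+1}),
\]
where $n(x)$ is proportional to $K_{\mathcal Y/\mathcal M}\cdot\mathcal D^m$.

Suppose that $e=\sum e_j$ vanishes at $x$. Then $V_E=0$ whenever $k_E>0$, so the normalized blow-up of $\prod_{x_i>0}I_i$ is crepant. There are finitely many crepant divisors, so they are $T$-invariant. Hence so are these integrally closed ideals. Then $\mathcal D$ is pulled back from a crepant model of $\mathcal M$, and $n(x)=0$ by the projection formula.

By homogeneity and compactness, $|n|\leq\delta|x|^m+C_\delta|x|e$ for every $\delta>0$. Since $\sum v_j\geq c|x|^m$, the Donaldson--Futaki invariant is negative for small $x\ne0$. But Kcsc manifolds are K-semistable \cite{DR,SD1}.
\end{proof}

\section{K\"ahler-Einstein orbifolds}

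In this section we prove Theorem \ref{mainKE}. We normalize $\rho=\omega$, so that $\sigma=m$ and $\hat\rho=\hat\omega$. The variety $M$ is projective, $\mathbb Q$-factorial and klt. Let $\omega_M\in[\omega]$ be an invariant Fubini--Study form.

\subsection{Necessity}
Suppose that $M$ is terminal and that $\mu_\xi<0$ on $\operatorname{Sing}M$. Let $\Omega_D$ be K\"ahler with $D$ small. Since $\int\hat\omega^{m+1}=0$,
\[
\F=-\int\frac{\hat K\hat\Omega^m}{m!}+\int\frac{\hat\omega(\hat\Omega^m-\hat\omega^m)}{m!}-\sigma_D\int\frac{\hat\Omega^{m+1}-\hat\omega^{m+1}}{(m+1)!}.
\]
By \eqref{hull}, $H_\xi$ is uniformly bounded, and $H_\xi\leq-c<0$ on the exceptional set. All $k_E$ are positive, so the first term, evaluated at $\xi$, is at least $c'\sum_EE\cdot\Omega_D^{m-1}$.

In the other two terms, factor out $\hat D$ and represent $[\omega]$ by $\pi^*\omega_M\geq0$. They are then bounded by
\[
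C\sum_{i=0}^{m-1}D\cdot[\omega]^i\cdot\Omega_D^{m-1-i}=C'\big([\omega]^m-\Omega_D^m\big).
\]
The Khovanskii--Teissier inequality $[\omega]\cdot\Omega_D^{m-1}\geq([\omega]^m)^{1/m}(\Omega_D^m)^{1-1/m}$ bounds this by a multiple of $D\cdot\Omega_D^{m-1}$, hence by $C''|D|\sum_EE\cdot\Omega_D^{m-1}$. So $\F(D)(\xi)>0$ for small $D$, and there is no Kcsc resolution.

\subsection{Reduction to the Futaki invariant}
We use three known results.
\begin{itemize}
\item The Mabuchi energy of the K\"ahler-Einstein variety $M$ is coercive on $T$-invariant potentials modulo $T^\CC$ (\cite[Section 2]{Li}, building on \cite{Da} and on work of Hisamoto).
\item Let $Y\to M$ be an equivariant resolution of \emph{Fano type}: $(Y,B)$ is klt and $-(K_Y+B)$ is relatively ample for some $B\geq0$. Let invariant K\"ahler forms $\omega_k\geq(1-o(1))\pi^*\omega_M$ converge smoothly to $\pi^*\omega_M$. Then coercivity on $M$ implies that the relative Mabuchi energy of $[\omega_k]$ is coercive modulo $T^\CC$ for large $k$ \cite[Theorem A]{BJT}.
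\item On a manifold, this coercivity yields an extremal metric with extremal field in $\ft$ \cite{CC,He}.
\end{itemize}

For sufficiently divisible $l$, put $\mathfrak b=\pi_*\cO_Y(-l\sum\max(k_E,0)E)$. Call a projective resolution \emph{admissible} if $(M,\mathfrak b^{1/l})$ is klt for some such $l$.

\begin{prop}\label{reduce}
Let $Y$ be admissible. Suppose that arbitrarily close to $0$ there are compact families of exceptional divisors $D$, with $-D$ relatively nef, on which $\F$ has a stable zero. Then $Y$ is a Kcsc resolution.
\end{prop}

\begin{proof}
General members of $\mathfrak b$, twisted by an ample bundle, give a klt boundary on $M$ whose crepant pullback to $Y$ is effective. Add to this pullback a small effective exceptional divisor whose negative is relatively ample. This shows that $Y$ is of Fano type.

By the cone and basepoint-free theorems, the relative nef cone is generated by finitely many relatively semiample classes $-D^{(i)}$. We include an ample one among them. For large $C$, choose invariant semipositive forms $\omega^{(i)}\in C\pi^*[\omega]-2\pi[D^{(i)}]$, K\"ahler for the ample generator. Any small $D$ with $-D$ relatively ample equals $\sum x_iD^{(i)}$ with small positive $x_i$. Then $\Omega_D$ contains the K\"ahler form $(1-C\sum x_i)\pi^*\omega_M+\sum x_i\omega^{(i)}$. By the results above, $\Omega_D$ is extremal for all such $D$ close enough to $0$.

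Finally, translate each given family by a very small divisor whose negative is relatively ample. The stable zero of $\F$ persists.
\end{proof}

\subsection{Toric cuts}
If $M$ is not terminal, fix an exceptional divisor $E_0$ over $M$ with discrepancy $k_0\leq0$, and let $Z$ be its centre. There are finitely many such divisors, so $E_0$ is $T$-invariant.

If $\dim Z>0$, let $Y_0\to M$ extract exactly $E_0$ \cite[Corollary 1.4.3]{BCHM}. Then $-E_0$ is relatively ample. Divisors of nonpositive discrepancy over a toric variety are toric, so $Y_0$ is toric in every abelian chart. We denote by $D_0$ the pullback of $E_0$ to higher models. In all other cases put $Y_0=M$ and $D_0=0$.

At a $T$-fixed singular point $p$ with abelian group $\Gamma$, diagonalize $\Gamma$ and $T$ together. The chart is the toric variety of the orthant, for a lattice $\mathsf N\supset\ZZ^m$. The weights of $T$ give a surjection $\iota_p\colon\RR^m\to\ft^*$, with $\iota_p\one=-\mu(p)$ for $\one=(1,\dots,1)$. A primitive $\nu\in\mathsf N$ in the orthant defines a divisor of discrepancy $\langle\nu,\one\rangle-1$. We normalize Lebesgue measure $dy$ by the factor $(2\pi)^m/|\Gamma|$. On a facet with primitive normal $\nu$ we use the measure $d\varsigma$ with $d\varsigma\wedge d\langle\nu,y\rangle=\pm dy$, as in \cite{Do}.

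A divisor $D'=t'D_0$, with $t'>0$, corresponds at $p$ to the polyhedron $P'=\{y\geq0:\langle\nu_E,y\rangle\geq d'_E\}$. Fix finitely many rational vectors with positive entries. A \emph{cut} $P$ of $P'$ is an intersection of $P'$ with half-spaces having these inner normals. The set $P'\setminus P$ is bounded. Put
\[
(v,w)=\int_{P'\setminus P}(1,y)\,dy,\qquad (e,g)=\int_{\partial P'}(1,y)\,d\varsigma-\int_{\partial P}(1,y)\,d\varsigma,
\]
where the common unbounded parts cancel. For fixed normals, these quantities depend continuously on the support numbers of $P$ and $P'$.

\begin{lemma}\label{cut}
Given such normals at finitely many points $p$, there is an admissible resolution $Y$ on which every choice of cuts defines an exceptional divisor $D$, with $-D$ relatively nef. Moreover
\begin{equation}\label{eqcut}
\F(D)=\mathcal A(D')-\sigma_D\mathcal B(D')+\sum_p\iota_p\Phi_p,\qquad \Phi=(e-\sigma_Dv)\one-g+\sigma_Dw .
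\end{equation}
\end{lemma}

\begin{proof}
The cuts have finitely many normal fans, and these all agree with the fan of $P'$ on the boundary of the orthant. Their common refinement defines a projective modification of $Y_0$ supported above the points $p$. Let $Y$ be its functorial resolution \cite{BM}, or its minimal resolution if $m=2$. It is $T$-equivariant, and by functoriality it is toric in abelian charts.

In such a chart $\operatorname{ord}_E(z_1\cdots z_m)=k_E+1$. Thus $\mathfrak b$ contains $(z_1\cdots z_m)^{l(1-\delta)}$ for a small $\delta>0$. At a nonabelian point of a surface, all $k_E\leq0$. Hence $Y$ is admissible.

The divisor $D-D'$ lies above the points $p$. So the changes of $\mathcal A$ and $\mathcal B$ are sums of integrals over compact toric divisors, and they can be computed after truncating the polyhedra far away. On the resulting compact toric varieties, $\mathcal B$ and $\mathcal A$ are the integrals of $\mu(p)+\iota_py$ over the polytope and over its boundary. Therefore $\mathcal B$ decreases by $\iota_p(w-v\one)$, and $\mathcal A$ decreases by $\iota_p(g-e\one)$.
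\end{proof}

In the same way, $\int\hat\Omega^m/m!$ decreases by $\sum v$, and $\int\hat c\,\hat\Omega^{m-1}/(m-1)!$ decreases by $\sum e$. If $P'$ is the orthant, the divergence theorem gives
\begin{equation}\label{orth}
\Phi=\big(e-(\sigma_D-1)v\big)\one-n+\sigma_Dw,\qquad (e,n)=\sum_Ek_E\int_{F_E}(1,y)\,d\varsigma,
\end{equation}
where $F_E$ runs over the bounded facets of $P$.

When $m\geq3$, long thin cuts change $g$ without changing $e$ appreciably.

\begin{lemma}\label{spike}
Let $m\geq3$. Let $P^*$ be a rational polyhedron in the orthant whose recession cone is the orthant. Given $c>0$ and $r\in\RR^m$, there are $G\in\RR$ and a compact family of cuts of $P^*$, with fixed normals, on which $(e-c,\ g-r-G\one)$ has a stable zero.
\end{lemma}

\begin{proof}
First cut by $\langle\nu,y\rangle\geq x_0$, where $\nu$ is primitive and positive with $\langle\nu,\one\rangle>1$. Call the resulting quantities $e^0(x_0)$ and $g^0(x_0)$. We have $e^0(0)=0$. As $x_0\to\infty$, $x_0^{1-m}e^0$ tends to its value for the orthant, which is positive by \eqref{orth}. Fix $L$ with $e^0(L)>c$.

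For each $i$, project $P^*$ along the basis vector $\mathbf e_i$. Choose a rational affine function $\ell_i\geq0$ on the projection which vanishes only at one vertex. Its linear part has positive coefficients. For a large integer $h$, put $\delta=h^{-2}$ and $R=h^{m-2}$, and cut further by
\[
\ell_i(y)\geq\delta\,(x_i-y_i/R),\qquad x_i\geq0,\quad i=1,\dots,m .
\]

The $i$-th cut removes a region within distance $O(\delta)$ of a segment parallel to $\mathbf e_i$. Beyond a fixed value of $y_i$, the polyhedron is a cylinder. There the measure removed from the old facets has density a positive constant times $\delta^{m-2}(x_i-y_i/R)_+^{m-2}$ in $y_i$.

The new facet has Euclidean area $O(R\delta^{m-2})$. Its normal directions are distinct for distinct $h$, so the length of its primitive normal tends to infinity. Its measure is therefore $o(R\delta^{m-2})$.

Since $R\delta^{m-2}\to0$ and $R^2\delta^{m-2}=1$, we obtain, locally uniformly as $h\to\infty$,
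\[
(e,g)\longrightarrow\Big(e^0(x_0),\ g^0(x_0)+\sum_i\gamma_ix_i^m\mathbf e_i\Big),\qquad\gamma_i>0 .
\]
Choose $G$ so that $g^0_i<r_i+G$ on $[0,L]$ for all $i$. Poincar\'e--Miranda applies on $[0,L]\times[0,L']^m$ for large $L'$ and large $h$.
\end{proof}

\subsection{Sufficiency}
We verify the hypothesis of Proposition \ref{reduce} in three cases.

\smallskip
\noindent{\bf Case 1: $Z=\{p\}$ with abelian group.}
The divisor $E_0$ is given by a primitive $\nu$ with positive entries and $A=\langle\nu,\one\rangle\leq1$. Let $F=\{y\geq0:\langle\nu,y\rangle=1\}$. Its barycentre $\mathsf b$ has coordinates $1/(m\nu_i)$. For a large integer $h$, and for $x\geq0$ with $r:=1-\langle\nu,x\rangle>0$, consider the cut of the orthant
\[
P(x)=\big\{y\geq0:\ \langle\nu,y\rangle\geq1+h^{-1}\max(0,x_1-y_1,\dots,x_m-y_m)\big\}.
\]
Its bounded facets are $F_0=x+rF$ and facets $F_i$ with normals $\nu+\mathbf e_i/h$. Write $\nu+\mathbf e_i/h=\delta_i\nu^i$ with $\nu^i$ primitive. Then $\delta_i\to0$ as $h\to\infty$. On $F_i$, the measure $k_E\,d\varsigma$ is $A+h^{-1}-\delta_i$ times the measure defined by the normal $\nu+\mathbf e_i/h$.

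\emph{Suppose that $A<1$.} As $h\to\infty$, the $F_i$ converge to a subdivision of $F\setminus F_0$. Hence, locally uniformly,
\[
n\to n_\infty=A\int_Fy\,d\varsigma-\int_{F_0}y\,d\varsigma=|F|\big(A\mathsf b-r^{m-1}(x+r\mathsf b)\big),\qquad e\to\langle\nu,n_\infty\rangle .
\]
The map $n_\infty$ is injective, since pairing it with $\nu$ determines $r$. It vanishes at $x=(1-r)\mathsf b$ with $r^{m-1}=A$. So, for a fixed large $h$, the map $(e,\ n\bmod\one)$ has a stable zero.

For the cuts $tP(x)$, formula \eqref{orth} gives
\[
\big(t^{1-m}\langle\nu,\Phi\rangle,\ t^{-m}\Phi\bmod\one\big)\longrightarrow(Ae,\ -n\bmod\one)\qquad(t\to0).
\]
Thus $\Phi$, and with it $\F=\iota_p\Phi$, has a stable zero for all small $t$.

\emph{Suppose that $A=1$.} Fix $h$ with all $\delta_i<1$. Now $F_0$ has discrepancy zero. For small $x$, up to an error of measure $O(|x|^2)$, $F_i$ is a strip of width proportional to $x_i$ along $F\cap\{y_i=0\}$. Let $\mathsf b^i$ be the barycentre of this face. Then, with constants $\gamma_i>0$ and $v_0>0$,
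\[
(e,n)=\sum\gamma_ix_i(1,\mathsf b^i)+O(|x|^2),\qquad (v,w)=v_0\Big(1,\frac m{m+1}\mathsf b\Big)+O(|x|).
\]
For the cuts $tP(tx)$, the map $(t^{-m}\langle\nu,\Phi\rangle,\ t^{-m-1}\Phi\bmod\one)$ therefore converges to
\[
\Big(\sum\gamma_ix_i-(m-1)v_0,\quad \frac{m^2v_0}{m+1}\,\mathsf b-\sum\gamma_ix_i\mathsf b^i\ \bmod\one\Big).
\]
This is an affine isomorphism, because the $\mathsf b^i$ form a basis and $\langle\nu,\mathsf b^i\rangle=1$. It vanishes at the positive point
\[
\gamma_ix_i=\frac{m-1}{m+1}\,v_0\,(1+\nu_i).
\]
Indeed, these numbers sum to $(m-1)v_0$. The $k$-th coordinate of $\mathsf b^i$ is $1/((m-1)\nu_k)$ for $k\neq i$. So the $k$-th coordinate of the second entry is
\[
\frac{v_0}{(m+1)\nu_k}\big(m-(m-\nu_k)\big)=\frac{v_0}{m+1},
\]
which is independent of $k$. Again $\F$ has a stable zero for all small $t$.

\smallskip
\noindent{\bf Case 2: $m=2$ and $Z=\{p\}$ with nonabelian group $\Gamma$.}
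By Schur's lemma, $T$ acts at $p$ by scalars. If $T$ is trivial, the minimal resolution works. Otherwise identify $\ft^*$ with $\RR$ so that $\lambda=-\mu(p)>0$.

Let $z$ be the number of scalars in $\Gamma$, and let $k=|\Gamma|/z\geq4$. The exceptional curve of $(\operatorname{Bl}_0\CC^2)/\Gamma$ is the central curve of the minimal resolution \cite{Br}. It is fixed by $T$ and has discrepancy $2/z-1$. Let $Y$ be the minimal resolution of $M$ blown up at a general point of this curve. The new curve $E'$ has $k_{E'}=2/z$.

That point corresponds to $k$ lines in $\CC^2$. The product $f$ of their equations has $\operatorname{ord}_{E'}f=k/z+1$. Hence $\mathfrak b$ contains $f^{2l/(k+z)}$. As $f$ has log canonical threshold $2/k$, the resolution $Y$ is admissible.

For divisors above $p$, formula \eqref{eqfut} reads $\F=(e-(\sigma_D-1)v)\lambda-n+\sigma_Dw$. Let $-D^-$ be the pullback of a relatively ample exceptional divisor on the minimal resolution of $p$. Either $e(D^-)<0$, or $e=n=0$ and $v>0$. In both cases $\F(tD^-)<0$ for small $t$.

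Let $-D^+$ have degree $1$ on $E'$ and degree $0$ on the other exceptional curves. Then $e(D^+)>0$, so $\F(tD^+)>0$ for small $t$. Thus $\F$ has a stable zero on the segment from $tD^-$ to $tD^+$.

\smallskip
\noindent{\bf Case 3: $\dim Z>0$, or $M$ is terminal and $0\in\conv\mu(\operatorname{Sing}M)$.}
Here $m\geq3$. We first find a nonempty finite set of $T$-fixed singular points $p$, numbers $\mathsf c_p>0$, a vector $\mathsf R\in\ft^*$ and divisors $D'=t'D_0$ such that
\begin{equation}\label{lead}
\mathcal A(D')-m\mathcal B(D')=t^{m-1}\sum_p\mathsf c_p\mu(p)+t^m\mathsf R+o(t^m).
\end{equation}
In the terminal case $D'=0$, and this follows from the hypothesis and \eqref{hull}.

Otherwise let $\kappa=\operatorname{codim}Z\in[2,m-1]$ and $I_k=\int\hat\omega^{m+1-k}(-\hat D_0)^k$. Pushing forward to $Z$ shows that $I_k=0$ for $k<\kappa$. By relative ampleness, it also shows that $I_\kappa$ is a negative multiple of $\int_Z\mu\,\omega^{m-\kappa}$. By the projection formula, $\hat c$ may be replaced by $\hat\omega-k_0\hat D_0$, so
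\[
\mathcal A(t'D_0)=\sum_k\frac{t'^k(I_k+k_0I_{k+1})}{k!\,(m-k)!},\qquad \mathcal B(t'D_0)=\sum_k\frac{t'^kI_k}{k!\,(m+1-k)!}.
\]
Put $l=\kappa-1$ if $k_0<0$, and $l=\kappa$ if $k_0=0$. The polynomial $\mathcal A-m\mathcal B$ has no terms of degree below $l$. Its coefficient of degree $l$ is a positive multiple of $k_0I_\kappa$ or of $(1-\kappa)I_\kappa$, respectively. By \eqref{hull}, this coefficient is a positive combination of values of $\mu$ on $Z^T$. Taking $t'=t^{(m-1)/l}$ gives \eqref{lead}.

As $t\to0$, the polyhedron $t^{-1}P'$ at $p$ converges to a polyhedron $P^*$. This is the orthant unless $l=m-1$, in which case $t^{-1}P'$ is constant. Write $\mathsf R=\sum\iota_pr_p$. Apply Lemma \ref{spike} to $(P^*,\mathsf c_p,r_p)$, obtaining constants $G_p$ and families of half-spaces.

Cut $t^{-1}P'$ by these half-spaces, let $e_p,g_p,v_p$ be the resulting quantities, and multiply the polyhedra by $t$. For the corresponding divisor $D$, both $\sigma_D-m$ and $\mathcal B(D')$ are $O(t^{m-1})$, so their product is $o(t^m)$. Hence \eqref{eqcut} and \eqref{lead} give
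\[
\F=\sum_p\iota_p\Big(t^{m-1}\big[e_p-\mathsf c_p-t(G_p+mv_p)\big]\one-t^m\big[g_p-r_p-G_p\one+o(1)\big]\Big),
\]
where the error has been lifted to $\RR^m$ by a linear section of one of the $\iota_p$. The square brackets converge uniformly to the maps of Lemma \ref{spike}. By Poincar\'e--Miranda on the product of the boxes, they have a stable common zero for small $t$. So does $\F$, which is their image under a linear surjection. This completes the proof of Theorem \ref{mainKE}. \qed

\section{Examples}

\begin{example}\label{ex1}
Let $M=\PP^2/\ZZ_k$, with weights $(0,1,-1)$ and $k\geq5$ odd. Its only $SU(2)$ point is $p=[1:0:0]$, and $\mu(p)\neq0$ is a vertex of the moment triangle. For $\p=\{p\}$, both the balancing and the rank conditions of \cite{ALM1} fail. By Theorem \ref{main}(i), $\tilde M$ is not a Kcsc resolution. The polytope $\mathcal P$ is a segment through the origin of $\RR^2$. By Corollary \ref{corKE}, blowing up the fixed points on the exceptional chain of $\tilde M$ gives a Kcsc resolution of $p$.

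Theorem \ref{mainKE} gives a smooth toric Kcsc resolution of $M$, and of every non-terminal toric K\"ahler-Einstein orbifold. This includes the threefolds $X^{(1)}$ and $X^{(4)}$, which are partially resolved in \cite{ALM1}.
\end{example}

For the next two examples, let $\Sigma_k$ be the curve $y^3=x^{3k}-1$ with a metric of constant scalar curvature $s_\Sigma$. Let $M_k=(\PP^1\times\Sigma_k)/\ZZ_3$, where $(z,x,y)\mapsto(\zeta^{-1}z,x,\zeta y)$ and $\zeta=e^{2\pi i/3}$. There are $3k$ points of type $A_2$ on $\{z=0\}$, and $3k$ points of type $\frac13(1,1)$ on $\{z=\infty\}$. The torus is the circle rotating $\PP^1$. We orient it so that $\mu=\mu_0<0$ on $\{z=0\}$. We have $\Delta\mu+s\mu=s_\Sigma\,\mu$.

\begin{example}\label{ex2}
\emph{The rank condition cannot be dropped in general.} Let $\p$ be the set of $A_2$ points of $M_1$. Since $s_\Sigma=0$, every $b>0$ with $c=sb$ solves \eqref{bal}. Yet $\p$ has no Kcsc resolution.

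Indeed, on any resolution, put $e=\sum e_j$ and $w=\sum w_j$. For K\"ahler classes, Proposition \ref{fut} gives
\[
\F(D)=e\,\big(|\mu_0|+o(1)\big)+\sigma w+O(|D|^4).
\]
Suppose that $\F$ vanishes along a sequence $D\to0$. Then $e=O(|D|^3)$, so a limit $D_\infty$ of $D/|D|$ has $e(D_\infty)=0$. Therefore $-D_\infty$ is pulled back from a nonzero relatively nef divisor on the minimal resolution, which is toric near each $p_j$. The circle has weights $(1,0)$ there. As in Lemma \ref{cut}, $w(D_\infty)$ is the integral of $y_1$ over the removed regions, so it is positive. Since $\sigma>0$ and $e\ge0$, we get $\F>0$ along a subsequence, a contradiction.
\end{example}

\begin{example}\label{ex3}
\emph{A Kcsc surface with only $A_2$ points and no Kcsc resolution.} On $M_2$ we have $s_\Sigma<0$, so at the $A_2$ points
\begin{equation}\label{signs}
\mu<0<\Delta\mu+s\mu .
\end{equation}
Insert LeBrun's scalar flat metric on $\cO(-3)$ \cite{LeB} at the other singular points. Insert also the Burns metric at one smooth point of $\{z=\infty\}$. Formula \eqref{eqfut} applies with the same proof. The first models have $e_j<0$ and the last has $e_j>0$. So, with all scales comparable to $t$,
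\[
\F=-\Big(\sum e_j\Big)\mu|_{z=\infty}+O(t^2)
\]
changes sign as the ratios of the scales vary.

Proposition \ref{glue} now gives a Kcsc orbifold $M'$ whose singular set consists of six $A_2$ points. For small $t$ it still satisfies \eqref{signs}, so $0\notin\mathcal P$. By Proposition \ref{noneq}, no resolution of $\operatorname{Sing}M'$, equivariant or not, has Kcsc metrics in the classes $\Omega_D$ with $D$ small.
\end{example}

\end{document}
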